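\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimagain}[1]
  {\par\medskip\noindent\textbf{Claim of #1.}\ \itshape}{\par\medskip}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\paraAC}{\text{para-}\AC^0}

\title{Constant-Time Color Coding via Polynomial Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Many parallel fixed-parameter algorithms rest on a theorem of Bannach,
  Stockhusen, and Tantau: universal coloring families can be produced by
  \textsc{dlogtime}-uniform circuits of constant depth and size
  $O(n\log c\cdot c^{k^2}\cdot k^4\log^2 n)$. Its proof relies on two-level
  hashing, which needs an estimate on the number of primes and an averaging
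  argument. We give a proof that needs neither. We read the bits of a number
  as coefficients of multivariate polynomials and use that a nonzero
  polynomial of small degree does not vanish everywhere. The resulting
  circuits have depth two, their uniformity follows from Horner's rule, and
  the factor $c^{k^2}k^4$ in their size drops to $c^k2^{O(k\log^3(2k))}$.
\end{abstract}

\section{Introduction}

Parameterized algorithms often have to find a few special elements in a large
input. The color coding method of Alon, Yuster, and Zwick~\cite{AYZ} does so by
trying a small number of colorings, one of which is guaranteed to give these
elements helpful colors. The trials are independent of each other, so the
method suits parallel machines, provided that the colorings themselves are
quickly available. Bannach, Stockhusen, and Tantau~\cite[Section~3.1]{BST}
showed that they are available in constant parallel time. This theorem
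underlies their algorithms for embedding, packing, covering, clustering, and
separation problems.

Their proof uses the hash functions $x\mapsto(ax\bmod p)\bmod k^2$ of Fredman,
Koml\'os, and Szemer\'edi~\cite{FKS}, as presented in~\cite{FG}. Written out
in full, it has three nontrivial steps. First, an estimate on the number of
primes yields a prime $p<k^2\log n$ modulo which $k$ given numbers stay
distinct. Second, since $p$ still depends on~$n$, the range is reduced again
by counting collisions over all multipliers~$a$. Third, the arithmetic has to
meet the uniformity condition.\footnote{This step is delicate. In~\cite{BST} it
  is derived from the polynomial-time computability of arithmetic, but time
  logarithmic in a number is only linear in its binary length. One can use
  first-order definability instead, as in~\cite{CF,CFH}. That suffices for
  membership in $\paraAC$, but the general translation into uniform
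  circuits~\cite{BIS} only promises polynomial size.}

\paragraph*{Our Contributions.}
We prove the theorem, including its size bound and its uniformity condition,
with a single level of hashing. A word of $\ell$ bits is read as a polynomial
in about $\log_t\ell$ variables, of degree less than $t\approx k^2$ in each,
and is hashed by \emph{evaluating it at a point} over a field with $t^2$
elements. The range is then independent of~$n$ from the start, and there are
only about $(t^2)^{\log_t\ell}=\ell^2$ points to try. One application of the
bound on the number of roots of a polynomial replaces the first two steps
above. For the third step, schoolbook arithmetic is fast enough once the word
is cut into a few blocks that the circuit checks side by side. Apart from the
root bound, the only algebraic fact we use is that $\mathbb F_2[X]$ contains an
irreducible polynomial of every positive degree~\cite[Corollary~2.11]{LN}.

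\paragraph*{Related Work.}
Chen and Flum~\cite{CF}, Chen, Flum, and Huang~\cite{CFH}, and Bannach and
Tantau~\cite{BT} recast constant-depth color coding in first-order logic. They
keep the modular hash functions of the original proof.

Our ingredients are known from other settings. Obtaining hash families from
codes goes back to Alon~\cite{Alon86}; see also Naor, Schulman, and
Srinivasan~\cite{NSS}. The argument closest to ours is that of
Bshouty~\cite{Bshouty}, who views a perfect hash family as a set of points on
which no product of pairwise differences vanishes identically. The families
of~\cite{NSS,Bshouty} are smaller than ours, but these papers do not treat
constant-depth uniformity. Our encoding is a tensor power of a Reed--Solomon
code, and fixing its variables one at a time resembles the recursive
constructions of~\cite{AMSW,SWZ}. Healy and Viola~\cite{HV} study uniform
constant-depth circuits for binary fields and apply them to pseudorandom
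generators. Checking a computation block by block is in the spirit of
Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep}, and the device of trying all moduli,
suitable or not, is taken from~\cite{BST}. Our contribution is to combine these
ideas into a short and complete proof.

\paragraph*{Organization of This Paper.}
Section~\ref{sec:defs} fixes the definitions, and Section~\ref{sec:tools}
provides two lemmas on polynomials. Section~\ref{sec:main} states the theorem
and outlines the circuits. Proofs that are only sketched in the main text are
given in full in the appendix.

\section{Coloring Families and Uniform Circuits}
\label{sec:defs}

We write $[n]=\{0,\dots,n-1\}$, so elements and colors are numbered from zero,
and we take logarithms to base~$2$. We assume $n,c\ge2$ and $k\ge1$, since the
size bound of~\cite{BST} is not positive otherwise.

\begin{definition}[Universal Coloring Families~\cite{BST}]
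  A family of functions from $[n]$ to $[c]$ is \emph{$(n,k,c)$-universal} if
  every map $\mu\colon S\to[c]$ on a $k$-element set $S\subseteq[n]$ is the
  restriction of some member of the family.
\end{definition}

An \emph{$\AC$-circuit} consists of \textsc{not}-gates and of \textsc{and}-
and \textsc{or}-gates of arbitrary fan-in. The constants $1$ and $0$ are the
\textsc{and}- and the \textsc{or}-gate without predecessors. Our size bounds
hold for both gates and wires.

\begin{definition}[Uniformity]
  A family $(C_{n,k,c})$ of circuits is \emph{\textsc{dlogtime}-uniform} if a
  deterministic multitape Turing machine decides its direct connection
  language in time $O(\log\operatorname{size}(C_{n,k,c}))$. That is, given
  $n$, $k$, $c$, and gate names in binary, the machine tells whether a name is
  valid, what type the gate has, which output it is (if any), and whether one
  gate feeds another.
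\end{definition}

If $n$, $k$, and $c$ are instead supplied in unary on random-access tapes, the
machine first measures their lengths, which takes logarithmic time~\cite{BIS}.
For a comparison of uniformity conditions for parameterized circuits,
see~\cite{HML}.

\section{Technical Tools}
\label{sec:tools}

\subsection{Separating Words by Polynomials}

Let $t\ge2$ and $1\le\ell\le t^m$. With a binary word $w=w_0\dots w_{\ell-1}$
we associate the polynomial
\[
  P_w(Z_1,\dots,Z_m)=\sum_{e=0}^{\ell-1}w_e\,Z_1^{e_1}\cdots Z_m^{e_m},
\]
where $e=e_1+e_2t+\dots+e_mt^{m-1}$ is the expansion of $e$ in base~$t$. For
instance, if $t=3$ and $m=2$, the word $100\,010\,001$ becomes
$1+Z_1Z_2+Z_1^2Z_2^2$. All coefficients are $0$ or~$1$, so $P_w$ can be
evaluated in any commutative ring. The next lemma contains all the
combinatorics that we need.

\begin{lemma}\label{lem:separate}
  Let $F$ be a field with $t^2$ elements. Given at most $t$ pairs $(v,w)$ of
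  words of length $\ell$ with $v\ne w$, there is a point $a\in F^m$ such that
  $P_v(a)\ne P_w(a)$ holds for all of these pairs.
\end{lemma}

\begin{proof}
  Different positions receive different monomials, so each $P_v-P_w$ is
  nonzero. The product of these differences is therefore nonzero, and its
  degree in each variable is at most $t(t-1)<|F|$. As a polynomial in $Z_m$
  over the integral domain $F[Z_1,\dots,Z_{m-1}]$, it has fewer than $|F|$
  roots, so it stays nonzero when a suitable $a_m\in F$ is substituted
  for~$Z_m$. Choose $a_{m-1},\dots,a_1$ in the same way. Then no factor
  vanishes at~$a$.
\end{proof}

\subsection{Evaluating the Polynomials}

Let $r\ge2$ be even and $t=2^{r/2}$. A monic polynomial $g\in\mathbb F_2[X]$ of
degree $r$ is described by $r$ bits, and so is each element of the ring
$F_g=\mathbb F_2[X]/(g)$. This ring has $t^2$ elements, and it is a field when
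$g$ is irreducible.

\begin{lemma}\label{lem:horner}
  Given any such $g$, a point $a\in F_g^m$, and a word $w$ of length
  $\ell\le t^m$, a multitape Turing machine can compute $P_w(a)$ in
  $O((\ell+m)r^2)$ steps.
\end{lemma}

\begin{proof}[Sketch of Proof]
  Apply Horner's rule to one variable after the other. This takes $O(\ell+m)$
  ring operations of $O(r^2)$ steps each.
\end{proof}

\section{Universal Coloring Families in Depth Two}
\label{sec:main}

We can now state the theorem of~\cite{BST}, with the sharper bounds that our
proof gives.

\begin{theorem}\label{thm:main}
  Some \textsc{dlogtime}-uniform family $(C_{n,k,c})$ of input-free
  $\AC$-circuits has the following properties.
  \begin{enumerate}
  \item The output of $C_{n,k,c}$ lists the function tables of an
    $(n,k,c)$-universal family.
  \item The circuit has depth two, with constants at the bottom.
  \item Its size is at most $n\log c\cdot c^k2^{O(k\log^3(2k))}\log^2n$, and
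    hence $O(n\log c\cdot c^{k^2}\cdot k^4\log^2n)$.
  \end{enumerate}
\end{theorem}

\begin{proof}[Sketch of Proof]
  Take $r\approx4\log k$. Cut the binary representation of $x\in[n]$ into
  $r^2$ blocks, and hash $x$ by evaluating the polynomials of all blocks at a
  common point. By Lemma~\ref{lem:separate}, some point gives $k$ prescribed
  numbers different hash values. It thus suffices to have one coloring for
  each modulus~$g$, each point, and each list of $k$ hash values with their
  colors. Looking up $x$ in the list is a disjunction over the entries of a
  conjunction over the blocks. Each bottom gate concerns a single block, which
  is shorter than $x$ by a factor of~$r^2$. This cancels the factor $r^2$ in
  Lemma~\ref{lem:horner}, so the gate is determined in logarithmic time.
\end{proof}

The uniformity machine in the proof runs in time
$O(\log n+k\log c+k\log^3(2k))$. It therefore also meets the time bound
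$f(k,c)+O(\log n)$ that is customary for parameterized circuits.

\section{Conclusion}

Constant-time color coding follows from the root bound for polynomials and
Horner's rule. Using many variables keeps the field size independent of~$n$,
which removes the second level of hashing and also makes the arithmetic cheap.
Theorem~\ref{thm:main} can be substituted wherever~\cite{BST} uses universal
coloring families.

We chose the parameters to keep the proof short. The constants hidden in the
size bound are large, so the gain over~\cite{BST} in the dependence on $k$ is
only asymptotic. It would be interesting to find an equally short proof with
$\log n$ in place of $\log^2n$.

\appendix
\section{Technical Appendix: Proofs}

\begin{claimagain}{Lemma~\ref{lem:horner}}
  Given $g$, a point $a\in F_g^m$, and a word $w$ of length $\ell\le t^m$, a
  multitape Turing machine can compute $P_w(a)$ in $O((\ell+m)r^2)$ steps.
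\end{claimagain}

\begin{proof}
  Write the coefficients $w_0,\dots,w_{\ell-1}$ on a tape as a list of ring
  elements. In round $\nu=1,\dots,m$, divide the list into groups of $t$
  consecutive entries, the last of which may be shorter. For each group
  $(y_0,y_1,\dots)$, compute $\sum_e y_ea_\nu^e$ by Horner's rule and append it
  to the next list, which is kept on another tape. This substitutes $a_\nu$
  for~$Z_\nu$, so after $m$ rounds only $P_w(a)$ remains.

  Round $\nu$ processes $\lceil\ell/t^{\nu-1}\rceil$ entries, which makes at
  most $2\ell+m$ entries in total. Each costs one addition and one
  multiplication modulo~$g$, that is, $O(r^2)$ steps by the schoolbook method,
  plus $O(r)$ steps for head movements and counting.
\end{proof}

\begin{claimagain}{Theorem~\ref{thm:main}}
  There are \textsc{dlogtime}-uniform input-free $\AC$-circuits $C_{n,k,c}$ of
  depth two that output the function tables of an $(n,k,c)$-universal family.
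  Their size is at most $n\log c\cdot c^k2^{O(k\log^3(2k))}\log^2n$, and hence
  $O(n\log c\cdot c^{k^2}\cdot k^4\log^2n)$.
\end{claimagain}

\begin{proof}
  Let $L$ and $d$ be the binary lengths of $n$ and~$c$. Let $r$ be four times
  the binary length of~$k$, so that $t=2^{r/2}>k^2$. Put
  $\ell=\lceil L/r^2\rceil$ and let $m\ge1$ be minimal with $t^m\ge\ell$; then
  $t^m\le tL$. We write each $x\in[n]$ with $r^2\ell$ bits and cut it into
  blocks $x_1,\dots,x_{r^2}$ of length~$\ell$.

  \medskip\noindent\emph{The colorings.}
  A \emph{seed} $\sigma$ is any string of $s=r+mr+kr^3+kd$ bits. We read it as
  \begin{itemize}
  \item a monic polynomial $g\in\mathbb F_2[X]$ of degree $r$ and a point
    $a\in F_g^m$,
  \item vectors $b_1,\dots,b_k\in F_g^{r^2}$ and $d$-bit numbers
    $\gamma_1,\dots,\gamma_k$.
  \end{itemize}
  The seed is \emph{proper} if $b_1<\dots<b_k$ in the lexicographic order of
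  bit strings and $\gamma_j<c$ for all~$j$. Define
  \[
    h_{g,a}(x)=\bigl(P_{x_1}(a),\dots,P_{x_{r^2}}(a)\bigr),
    \qquad
    \lambda_\sigma(x)=
    \begin{cases}
      \gamma_j&\text{if $\sigma$ is proper and $h_{g,a}(x)=b_j$,}\\
      0&\text{otherwise.}
    \end{cases}
  \]

  To see that the functions $\lambda_\sigma\colon[n]\to[c]$ form a universal
  family, let $\mu\colon S\to[c]$ with $|S|=k$ be given. Choose $g$
  irreducible. For each of the $\binom k2\le t$ pairs $\{x,y\}\subseteq S$,
  pick an index $i$ with $x_i\ne y_i$. Applied to these pairs of blocks,
  Lemma~\ref{lem:separate} gives a point $a$ for which $h_{g,a}$ is injective
  on~$S$. Let $b_1<\dots<b_k$ be its values on~$S$, and let $\gamma_j$ be the
  color that $\mu$ assigns to the element with value~$b_j$. This seed is
  proper, and $\lambda_\sigma$ extends~$\mu$.

  \medskip\noindent\emph{The circuit.}
  For $u\in[d]$, bit $u$ of $\lambda_\sigma(x)$ equals
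  \[
    \bigvee_{j=1}^{k}\ \bigwedge_{i=1}^{r^2}\
    \bigl[\,\text{$\sigma$ is proper, bit $u$ of $\gamma_j$ is $1$, and
      $P_{x_i}(a)=b_{j,i}$}\,\bigr],
  \]
  where $b_{j,i}$ is the $i$th entry of $b_j$ and the bracket is a truth value.
  The circuit contains one such formula for every triple $(\sigma,x,u)$, with
  a constant gate for each bracket. We name the \textsc{or}-gates
  $(\sigma,x,u)$, the \textsc{and}-gates $(\sigma,x,u,j)$, and the constants
  $(\sigma,x,u,j,i)$. The gates $(\sigma,x,u)$ are the outputs, and in
  lexicographic order they spell out the function tables.

  \medskip\noindent\emph{Size.}
  There are $2^snd\,(1+k+kr^2)$ gates and fewer wires. We have
  $2^{mr}=(t^m)^2\le2^rL^2$ and $2^d\le2c$, so
  \[
    2^s\le2^{2r+kr^3+k}\,c^kL^2 .
  \]
  Since $r\le4\log(2k)$, $L\le2\log n$, and $d\le2\log c$, the first size bound
  follows. The second follows because $k\log^3(2k)=o(k^2)$ and $c\ge2$ give
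  $2^{O(k\log^3(2k))}=O(2^{k^2-k})=O(c^{k^2-k})$.

  \medskip\noindent\emph{Uniformity.}
  Let $N=s+L$. The circuit has at least $2^sn\ge2^{N-1}$ gates, so it suffices
  to answer each query in $O(N)$ steps. The numbers $n$, $k$, $c$ and all gate
  names have $O(N)$ bits; longer names are rejected without being read to the
  end. The parameters $L,d,r,t,\ell,m,s$ are found by measuring lengths and by
  arithmetic on $O(\log N)$-bit numbers. A constant number of passes with
  counters then splits a name into its components and checks their ranges. One
  gate feeds another exactly if its name extends the other's by one component,
  which is a string comparison.

  The type of a gate is given by its number of components, except that for a
  constant we must evaluate the bracket. Comparing each $b_j$ with $b_{j+1}$
  and each $\gamma_j$ with~$c$ takes $O(N)$ steps in total. So does extracting
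  $x_i$, $b_{j,i}$, and bit $u$ of~$\gamma_j$. Finally, by
  Lemma~\ref{lem:horner}, computing $P_{x_i}(a)$ takes
  \[
    O\bigl((\ell+m)r^2\bigr)=O\bigl(L+(m+1)r^2\bigr)=O(N)
  \]
  steps, since $L,k\le N$ implies that $m$ and $r$ are $O(\log N)$.
\end{proof}

\end{document}
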